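\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\WCE}{wce}
\DeclareMathOperator{\exc}{exc}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}
\title{Best packings on the sphere are not hyperuniform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the solutions of the Tammes problem on $\mathbb{S}^2$ are not hyperuniform: in caps of radius about $N^{-1/6}$ their number variance is of at least the same order as for independent random points. Furthermore, their normalised cap discrepancy is at least of order $N^{-7/12}$, and they are not QMC designs for any Sobolev space. The obstruction is sharp. Hyperuniform packings whose density is within a factor $1-\eta_N$ of the planar optimum exist if and only if $\eta_NN^{1/3}\to\infty$.
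\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Following Torquato and Stillinger \cite{TS}, an infinite point set in Euclidean space is called hyperuniform if the variance of the number of points in a randomly placed ball grows more slowly than the volume of the ball. Dense packings of hard spheres are among the examples that motivated this notion (see \cite{Tor}). For the densest packing of discs, the triangular lattice, the variance grows only like the perimeter \cite{Ken}.

Brauchart, Grabner and Kusner \cite{BGK} transferred the notion to sequences of finite sets on the sphere. They proved hyperuniformity for QMC design sequences \cite{BSSW} of sufficient strength. These include spherical designs of optimal order and sets with maximal sum of distances. Random point processes were treated in \cite{BGKZ}, and numerical studies can be found in \cite{BC,MZMLT}.

The spherical counterparts of densest packings are the solutions of the Tammes problem, that is, the $N$-point sets with the largest minimal distance. They are known explicitly only for a few small $N$. As $N\to\infty$ their density tends to that of the triangular lattice \cite{FT,HW,vdW}, and they are uniformly distributed (see \cite{BHS}). As far as we know, the only lower bound available for their fluctuations is Beck's \cite{Beck}, which holds for all point sets.

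We show that best packings on $\mathbb{S}^2$ are not hyperuniform, and we determine how much density has to be given up in order to restore hyperuniformity. The reason is curvature. It forces the lattice to break at distances of order $N^{-1/6}$. Every break wastes an area proportional to its length, and an optimal packing has too little free room elsewhere to make up for this.

The difficulty is that in dimension two the perimeter and the square root of the area have the same order, so the argument cannot afford to lose even a logarithm. What is needed is a stability theorem for planar packings which is sharp at the order of the perimeter (Theorem~\ref{thm:plane}). Its proof starts from the Delaunay triangle proof of Thue's theorem in \cite{CW}. An earlier stability property of the densest disc packing is due to B\'ar\'any and Dolbilin \cite{BD}. The cost of grain boundaries has been studied for elastic crystals in \cite{LL}, where it tends to zero with the angle between the grains, and for sticky discs in \cite{FKS}, where only exact contacts count. Here gaps of every size are allowed, and the cost has to be bounded below uniformly in the angle.

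\section{Hyperuniformity and packing on the sphere}\label{sec:sphere}
Let $\sigma$ be the normalised area measure on $\mathbb{S}^2$, let $C(\bx,\phi)$ be the cap with centre $\bx$ and angular radius $\phi$, and let $X_N$ denote a set of $N$ points. We write $f\ll g$ for $f=\mathcal{O}(g)$, and $f\asymp g$ if $f\ll g\ll f$. Constants are absolute unless a dependence is indicated.

\begin{definition}[Hyperuniformity \cite{BGK}]
The number variance of $X_N$ is
\[
V(X_N,\phi)=\int_{\mathbb{S}^2}\bigl(\#(X_N\cap C(\bx,\phi))-N\sigma(C(\cdot,\phi))\bigr)^2\dd\sigma(\bx).
\]
A sequence $(X_N)$ is hyperuniform
\begin{itemize}
\item \textbf{for large caps}, if $V(X_N,\phi)=o(N)$ for every $\phi\in(0,\frac\pi2)$;
\item \textbf{for small caps}, if $V(X_N,\phi_N)=o(N\phi_N^2)$ whenever $\phi_N\to0$ and $N\phi_N^2\to\infty$;
\item \textbf{at threshold order}, if $\limsup_{N\to\infty}V(X_N,tN^{-1/2})=\mathcal{O}(t)$ as $t\to\infty$.
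\end{itemize}
\end{definition}

For independent uniform points and $\phi\le\frac\pi2$ the expected variance is $\asymp N\phi^2$. With the Legendre polynomials $P_n$, put $W_n=(2n+1)\sum_{\bx,\by\in X_N}P_n(\langle\bx,\by\rangle)\ge0$. Then (see \cite{BGK})
\begin{equation}\label{eq:harm}
V(X_N,\phi)=\sum_{n\ge1}a_n(\phi)^2W_n,\qquad a_n(\phi)^2\ll\min(\phi^4,\phi n^{-3}).
\end{equation}
The worst-case error of the equal weight rule with nodes $X_N$ in the Sobolev space $\mathbb{H}^s(\mathbb{S}^2)$, $s>1$, satisfies
\begin{equation}\label{eq:wce}
\WCE(X_N;\mathbb{H}^s)^2\asymp_sN^{-2}\sum_{n\ge1}n^{-2s}W_n .
\end{equation}
A sequence is a QMC design sequence for $\mathbb{H}^s$ if this error has the optimal order $N^{-s/2}$ \cite{BSSW}. For the $L^2$-discrepancy we have \cite{BrD}
\begin{equation}\label{eq:stol}
D^2_N(X_N)=\Bigl(\int_0^\pi V(X_N,\phi)\sin\phi\dd\phi\Bigr)^{1/2}\asymp N\WCE(X_N;\mathbb{H}^{3/2}).
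\end{equation}
Its smallest possible order is $N^{1/4}$ \cite{Beck}.

\begin{definition}[Packing deficit]
Let $\delta(X_N)$ be the minimal geodesic distance in $X_N$, and let $h=\sqrt3/2$. The deficit of $X_N$ is
\[
\eta(X_N)=1-\frac{hN\delta(X_N)^2}{4\pi}.
\]
A best packing is a set $X_N^*$ which maximises $\delta$ among all $N$-point sets.
\end{definition}

The caps of radius $\delta/2$ around the points cover the fraction $\frac{\pi}{\sqrt{12}}(1-\eta)+\mathcal{O}(1/N)$ of the sphere. The deficit is positive for $N\ge3$ \cite{FT}. A patchwork construction going back to Habicht and van der Waerden \cite{HW,vdW}, which we recall in Lemma~\ref{lem:patch}, gives
\begin{equation}\label{eq:vdW}
\eta(X_N^*)\ll N^{-1/3}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ with the following property. If $\eta_*=\max(\eta(X_N),N^{-1/3})\le cN^{-1/4}$, then there is an angle $\phi\asymp(\eta_*\sqrt N)^{-1}$ with
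\begin{equation}\label{eq:main}
V(X_N,\phi)\gg\frac{N\phi^2}{N\eta_*^3}.
\end{equation}
Furthermore, for every $s>1$,
\begin{equation}\label{eq:mainwce}
\WCE(X_N;\mathbb{H}^s)\gg_sN^{-s/2}\bigl(N\eta_*^{2s+1}\bigr)^{-1/2}.
\end{equation}
\end{theorem}

Together with \eqref{eq:stol} and \eqref{eq:vdW} this gives

\begin{corollary}\label{cor:tammes}
For all large $N$ every best packing $X_N^*$ satisfies
\begin{gather*}
V(X_N^*,\phi_N)\gg N\phi_N^2\quad\text{for some }\phi_N\asymp N^{-1/6},\\
D_N^2(X_N^*)\gg N^{5/12},\qquad \WCE(X_N^*;\mathbb{H}^s)\gg_sN^{-s/2}N^{(s-1)/3}.
\end{gather*}
Thus no sequence of best packings is hyperuniform for small caps, and none is a QMC design sequence for any $s>1$.
\end{corollary}

The failure cannot be seen in caps containing a bounded number of points.

\begin{theorem}\label{thm:threshold}
Every sequence with $\eta(X_N)\to0$ is hyperuniform at threshold order.
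\end{theorem}

Finally, the order $N^{-1/3}$ is exactly the borderline.

\begin{theorem}\label{thm:sharp}
Let $\eta_N>0$. There is a sequence $(X_N)$ which is hyperuniform in all three regimes and satisfies $\eta(X_N)\le\eta_N$ for all large $N$ if and only if $\eta_NN^{1/3}\to\infty$.
\end{theorem}

\section{Stability of the densest packing in the plane}\label{sec:plane}
We identify the plane with $\mathbb{C}$, write $z=x+iy$, and use a dot for the real scalar product. A \emph{packing} is a set $Y\subset\mathbb{C}$ with mutual distances at least $1$. Let $\Lambda_0=\mathbb{Z}+e^{i\pi/3}\mathbb{Z}$, which has covolume $h$. A triangular lattice of side $|\zeta|$ is a set of the form $\zeta\Lambda_0+\beta$.

Fix a smooth non-increasing function $\psi$ with $\psi=1$ on $[0,100]$ and $\psi=0$ on $[200,\infty)$. Put $\chi=\psi^2$, $\chi_r(z)=\chi(|z|/r)$, and
\[
\mathcal{D}_r(Y)=\int_{\mathbb{C}}\chi_r-h\sum_{v\in Y}\chi_r(v).
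\]

\begin{theorem}\label{thm:plane}
For every $\tau>0$ there are $c_0,r_0>0$ with the following property. If $r\ge r_0$ and the packing $Y$ satisfies $\mathcal{D}_r(Y)\le c_0r$, then there is a triangular lattice $\Lambda$ of side in $[1-\tau,1]$ such that all but $\tau r^2$ points of $\Lambda\cap B(0,r)$ are within $\tau$ of $Y$, and all but $\tau r^2$ points of $Y\cap B(0,r)$ are within $\tau$ of $\Lambda$.
\end{theorem}

The order $r$ cannot be increased, as is shown by two half-planes filled with differently oriented lattices.

\subsection{Excess, orientation and phase}\label{sec:excess}
Let $Y$ be saturated, that is, every point of the plane is at distance less than $1$ from $Y$. Fix a Delaunay triangulation. Each triangle $T$ has circumradius less than $1$. Hence its sides lie in $[1,2)$, its angles exceed $\pi/6$, and its largest angle $\alpha$ lies in $[\pi/3,2\pi/3)$. If $a,b$ are the sides adjacent to $\alpha$, then
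\[
\exc(T):=\operatorname{area}(T)-\tfrac h2=\tfrac12ab\sin\alpha-\tfrac h2\gg(a-1)+(b-1)+\min\bigl(\alpha-\tfrac\pi3,\tfrac{2\pi}3-\alpha\bigr).
\]
Suppose that $T$ and its three neighbours have small excess. If $\alpha$ were close to $2\pi/3$, the opposite side would be close to $\sqrt3$. The angle opposite to this side in the neighbouring triangle would then be close to $2\pi/3$ as well, contradicting the Delaunay property. Therefore, in all cases, the sides of $T$ exceed $1$ by at most a constant times the total excess of these four triangles.

Let $c_T$ be the centroid of $T$. With a large absolute constant $M$ put
\[
q(z)=M\sum_T\exc(T)\,e^{-|z-c_T|},\qquad\Omega=\{z:q(z)<1\}.
\]
Then $q\ll1$ and $|\nabla q|\le q$. In particular, the oscillation of $q$ along a segment is at most its integral over that segment, and $q(z')\le3q(z)$ for $|z-z'|\le1$.

All triangles within distance $5$ of $z\in\Omega$ are unit equilateral up to $\mathcal{O}(q(z)/M)$. So their edges have the same direction modulo $\pi/3$, up to an error of this order. Assign to each vertex the direction of one of its edges, and interpolate affinely on the triangles meeting $\Omega$. For large $M$ this gives the \emph{orientation}
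\[
\theta:\Omega\to\mathbb{R}/\tfrac\pi3\mathbb{Z},\qquad|\nabla\theta|\le q .
\]
A rotation of the coordinates changes $\theta$ by a constant. We write $|\theta|$ for the distance to $0$, and we regard $\theta$ as a real number on $\Omega'=\{z\in\Omega:|\theta(z)|<1/4\}$.

Each edge vector of a triangle meeting $\Omega'$ is within $1/3$ of a unique unit vector of $\Lambda_0$. On such a triangle let $\Phi$ be the affine map to $\mathbb{C}/\Lambda_0$ which sends the vertices to $0$ and the edge vectors to these unit vectors. The definitions agree on common edges. For large $M$ the differential of $\Phi$ on $\Omega'$ differs from multiplication by $e^{-i\theta}$ by at most $q$.

Let $n_j=e^{2\pi ij/3}$ and $g_j=in_j$ for $j=1,2,3$. Since $g_j\cdot\Lambda_0=h\mathbb{Z}$, we can define the \emph{phases}
\[
u_j(z)=g_j\cdot(\Phi(z)-z)\in\mathbb{R}/h\mathbb{Z},\qquad u_1+u_2+u_3=0 .
\]
We extend them by $0$ outside $\Omega'$. We denote the distance to $0$ in $\mathbb{R}/h\mathbb{Z}$ and in $\mathbb{C}/\Lambda_0$ by $\|\cdot\|$. Along horizontal and vertical segments in $\Omega'$, respectively, $u=u_3$ satisfies
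\begin{equation}\label{eq:phase}
|\partial_xu+\sin\theta|\le q,\qquad|\partial_yu-(\cos\theta-1)|\le q .
\end{equation}
The same holds for $u_j$ in the coordinates with axes $n_j,g_j$.

\begin{lemma}\label{lem:deficit}
There are constants $c,C>0$ such that for saturated $Y$ and $r\ge1$
\[
\mathcal{D}_r(Y)\ge c\int_{B(0,100r)}q-C .
\]
\end{lemma}
\begin{proof}
Let $\alpha_v$ be the angle of $T$ at its vertex $v$. The angles at each point of $Y$ add up to $2\pi$, so $\mathcal{D}_r(Y)$ is the sum over all $T$ of
\[
\int_T\chi_r-\frac h{2\pi}\sum_{v\in T}\alpha_v\chi_r(v)=\exc(T)\chi_r(c_T)+\mathcal{O}\bigl(|\nabla\chi_r(c_T)|\,q(c_T)+r^{-2}\bigr).
\]
Here we used Taylor's formula at $c_T$ and $|\alpha_v-\pi/3|\ll q(c_T)$. Only $\mathcal{O}(r^2)$ triangles contribute.

Put $S=\sum_T\exc(T)\chi_r(c_T)$. Since $\chi_r(z)\le2\chi_r(z')+\mathcal{O}(|z-z'|^2/r^2)$, both $\int\chi_rq$ and $\sum_T\chi_r(c_T)q(c_T)$ are $\ll S+1$. As $|\nabla\chi_r|\ll\sqrt{\chi_r}/r$ and $q\ll1$, the Cauchy--Schwarz inequality bounds the total error by $\mathcal{O}(\sqrt{S+1})$. Hence $\mathcal{D}_r(Y)\ge S/2-\mathcal{O}(1)$.
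\end{proof}

\subsection{The cost of a change of orientation}
Dyadic intervals are always assumed to have length at least $1$. Put $\kappa=10^{-3}$. For a dyadic interval $I$, call the height $y$ \emph{quiet} for $I$ if
\[
H(I,y):=\int_Iq(x,y)\dd x\le\frac{\kappa}{|I|}.
\]
In this case $y$ is quiet for all dyadic subintervals of $I$. Moreover $q\le2\kappa/|I|$ on $I\times\{y\}$, and $\theta$ varies there by at most $H(I,y)$. For $x\in I$ let $J(x,y)$ be the largest dyadic interval $J$ with $x\in J\subseteq I$ for which $y$ is quiet, if there is one.

\begin{lemma}\label{lem:tree}
If $y$ is not quiet for $I$, then $\int|J(x,y)|^{-2}\dd x\le8H(I,y)/\kappa$, where the integral is over all $x\in I$ for which $J(x,y)$ exists.
\end{lemma}
\begin{proof}
The integral equals $\sum|J|^{-1}$, summed over the maximal quiet intervals. Each of these has a parent which is not quiet. So the sum is at most $4\sum|P|^{-1}$, where $P\subseteq I$ runs through the intervals that are not quiet. Every $P$ contains a minimal such interval $P_0$. The minimal ones are disjoint, and $\sum_{P\supseteq P_0}|P|^{-1}\le2/|P_0|\le2H(P_0,y)/\kappa$.
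\end{proof}

The next lemma is the central step. If the orientations at the two ends of a strip differ, then the phase difference between the ends is a non-constant linear function. Most vertical lines must therefore either collect excess or pass through a rotated region. In the second case the orientation changes twice, on entering and on leaving. This factor $2$ allows an induction on the width without any loss in the constant.

\begin{lemma}\label{lem:strip}
There is an absolute constant $0<\gamma\le\kappa/21$ with the following property. Let the heights $a$ and $b$ be quiet for the dyadic interval $I$, and suppose that
\[
|\theta|\le1/|I|\ \text{ on }I\times\{a\},\qquad|\theta|\ge2/|I|\ \text{ on }I\times\{b\}.
\]
Then the integral of $q$ over the rectangle between these two segments is at least $\gamma|I|$.
\end{lemma}
\begin{proof}
We use induction on $\rho=|I|$, for both orders of $a$ and $b$. For notation assume $a<b$, and put $Q(J)=\int_{J\times[a,b]}q$.

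If the integral of $q$ along a vertical side $\{x\}\times[a,b]$, $x\in I$, is less than $1/2$, then this segment lies in $\Omega$, and $\theta$ changes along it by at least $1/\rho$. Hence $Q(I)\ge\rho\min(1/2,1/\rho)\ge1/2$. This proves the claim for $\rho\le1/(2\gamma)$.

Let $\rho>1/(2\gamma)$. If $|\theta|\ge4/\rho$ on all of $I\times\{b\}$, we apply the induction hypothesis to the two halves of $I$ and are done. So we may assume $|\theta|\le5/\rho$ on $I\times\{b\}$. Suppose that $Q(I)<\gamma\rho$.

Let $G$ be the set of $x\in I$ such that $Q(J)<2\gamma|J|$ for all dyadic $J$ with $x\in J\subseteq I$. Its complement in $I$ is a disjoint union of intervals with $Q(J)\ge2\gamma|J|$, so $|G|>\rho/2$. For $x\in G$, the interval of length $1$ gives $\int_a^bq(x,y)\dd y\le6\gamma$. Thus $q\le7\gamma$ and $|\theta|\le8\gamma$ on $\{x\}\times[a,b]$. In particular this segment lies in $\Omega'$, and $J(x,y)$ exists for all $y\in[a,b]$.

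We claim that
\begin{equation}\label{eq:twice}
|\theta(x,y)|\le24/|J(x,y)|\qquad(x\in G,\ a\le y\le b).
\end{equation}
Let $J\ni x$ be the dyadic interval of length $\min(|J(x,y)|,\rho/8)$. The heights $a,y,b$ are quiet for $J$, and $|\theta|\le1/|J|$ on $J\times\{a\}$ and on $J\times\{b\}$. If $|\theta(x,y)|>3/|J|$, then $|\theta|\ge2/|J|$ on $J\times\{y\}$. The induction hypothesis then applies both to $J\times[a,y]$ and to $J\times[y,b]$. It gives $Q(J)\ge2\gamma|J|$, contrary to $x\in G$. This proves \eqref{eq:twice}.

If $y$ is quiet for $I$, let $\theta_y$ be the value of $\theta$ at the midpoint of $I\times\{y\}$. By \eqref{eq:twice} we have $|\theta|\le25/\rho$ on this segment, and therefore $|\cos\theta(x,y)-\cos\theta_y|\le25H(I,y)/\rho$. If $y$ is not quiet for $I$, put $\theta_y=0$. Then \eqref{eq:twice} and Lemma~\ref{lem:tree} give
\[
\int_G|\cos\theta(x,y)-\cos\theta_y|\dd x\ll H(I,y),
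\]
and we have just seen that the same bound holds for quiet $y$. With $c_1=\int_a^b(\cos\theta_y-1)\dd y$, the second inequality in \eqref{eq:phase} yields
\begin{equation}\label{eq:vertical}
\int_G\|u(x,b)-u(x,a)-c_1\|\dd x\ll Q(I)<\gamma\rho .
\end{equation}
The implied constant does not depend on $\gamma$.

On the other hand, we can integrate the first inequality in \eqref{eq:phase} along the two ends. For some $c_2$ and all $x\in I$ this gives
\[
\|u(x,b)-u(x,a)-c_1-(mx+c_2)\|\le4\kappa,\qquad m=\sin\theta_a-\sin\theta_b .
\]
Here $|m|\ge1/(2\rho)$. The set of $x\in I$ with $\|mx+c_2\|\le t$ has measure at most $(|m|\rho/h+2)\cdot2t/|m|\le11t\rho$. Taking $t=1/44$ and using $|G|>\rho/2$, we obtain $\int_G\|mx+c_2\|\dd x\ge\rho/176$. Now \eqref{eq:vertical} gives $1/176\le4\kappa+\mathcal{O}(\gamma)$, which is false for small $\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:plane}}
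It suffices to consider a sequence of packings with $r\to\infty$ and $\mathcal{D}_r(Y)\le o(r)$, and to prove the conclusion with some $\tau=o(1)$. Extend $Y$ to a saturated packing. Each added point in $B(0,100r)$ lowers $\mathcal{D}_r$ by $h$, so by Lemma~\ref{lem:deficit} there are only $o(r)$ of them. We may therefore assume that $Y$ is saturated. Then
\[
E:=1+\int_{B(0,100r)}q=o(r).
\]
Choose a power of two $\rho_*$ with $\rho_*^2\asymp r^{3/2}E^{-1/2}$. It satisfies $r=o(\rho_*^2)$, $\rho_*^2E=o(r^2)$ and $\rho_*=o(r)$. Put $B=B(0,20r)$.

\smallskip
{\bf (i) A common orientation.}
Fix coordinates, an index $j$, and a power of two $\rho\le\rho_*$. For $z\in B(0,70r)$ let $(x,y)$ be its coordinates with respect to the axes $n_j,g_j$, and let $I\ni x$ be dyadic of length $\rho$. Call $z$ \emph{$(j,\rho)$-exceptional} if $y$ is not quiet for $I$, or if $\int_{I\times[-70r,70r]}q\ge\gamma\rho$. By Markov's inequality these points have area $\ll\rho^2E+rE=o(r^2)$, uniformly in all choices. If $z,z'\in B(0,70r)$ are not exceptional and $z-z'$ is parallel to $g_j$, then Lemma~\ref{lem:strip} shows that
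\begin{equation}\label{eq:spread}
|\theta(z)|\le1/(2\rho)\quad\Longrightarrow\quad|\theta(z')|\le3/\rho .
\end{equation}

Let $8\le\rho\le\rho_*$, and suppose that $A=\{z\in B:|\theta(z)|\le1/(2\rho)\}$ has area at least $|B|/200$. Choose $z\in A$ and $z''\in B$ independently and uniformly. Define $z'$ by requiring that $z'-z$ be parallel to $g_1$ and $z''-z'$ be parallel to $g_2$. Then $z'\in B(0,70r)$, and the density of $z'$ is $\ll r^{-2}$. With probability $1-o(1)$ we can apply \eqref{eq:spread} first to $z,z'$ with $(1,\rho)$ and then to $z',z''$ with $(2,\rho/8)$. Hence
\begin{equation}\label{eq:aligned}
|\theta|\le24/\rho\quad\text{on $B$ outside a set of area }o(r^2).
\end{equation}

For $\rho=8$ the assumption on $A$ holds after a rotation of the coordinates, by the pigeonhole principle and $|B\setminus\Omega|\le E$. An interval of length $48/\rho$ is the union of $96$ intervals of length $1/(2\rho)$. So \eqref{eq:aligned} implies the assumption for $2\rho$, after another rotation. The error terms are uniform and do not accumulate. By induction we find coordinates in which \eqref{eq:aligned} holds with $\rho=\rho_*$, and we keep them from now on.

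\smallskip
{\bf (ii) The phase $u_j$ is nearly constant in the direction $g_j$.}
Use the axes $n_j,g_j$, put $\rho=\rho_*/32$, and let $I$ be the dyadic interval of length $\rho$ containing $x$. Let $G$ be the set of $x\in[-20r,20r]$ with the following two properties:
\begin{itemize}
\item $\int_{J\times[-20r,20r]}q<\gamma|J|$ for all dyadic $J$ with $x\in J\subseteq I$;
\item there is a height $a$, quiet for $I$, with $(x,a)\in B$ and $|\theta(x,a)|\le3/(4\rho)$.
\end{itemize}
By Markov's inequality and (i), the points of $B$ with $x\notin G$ have area $o(r^2)$.

For $x\in G$ we see as in the proof of Lemma~\ref{lem:strip} that $\{x\}\times[-20r,20r]$ lies in $\Omega'$ and that $J(x,y)$ exists along it. Lemma~\ref{lem:strip}, applied between the heights $a$ and $y$, gives $|\theta(x,y)|\le3/|J(x,y)|$. By Lemma~\ref{lem:tree},
\[
\int_G\int_{-20r}^{20r}(\theta^2+q)\dd y\dd x\ll r^2/\rho^2+E=o(r).
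\]
In view of \eqref{eq:phase} there are measurable functions $f_j:\mathbb{R}\to\mathbb{R}/h\mathbb{Z}$ with
\begin{equation}\label{eq:ridge}
\int_B\|u_j(z)-f_j(n_j\cdot z)\|\dd z=o(r^2)\qquad(j=1,2,3).
\end{equation}

\smallskip
{\bf (iii) The phases are nearly affine.}
This is the stability of Cauchy's functional equation (cf.~\cite{Hy}). Since $\sum u_j=0$ and $\sum n_j=0$, it follows from \eqref{eq:ridge} that
\[
\iint_{|s|,|t|\le10r}\|f_1(s)+f_2(t)+f_3(-s-t)\|\dd s\dd t=o(r^2).
\]
Write $\Delta_kf(s)=f(s+k)-f(s)$, and compare the arguments $(s+k,t)$ and $(s,t+k)$. Uniformly for $0\le k\le4r$ we get
\[
\iint_{[-2r,6r]^2}\|\Delta_kf_1(s)-\Delta_kf_2(t)\|\dd s\dd t=o(r^2).
\]
Hence $\Delta_kf_1$ and $\Delta_kf_2$ are both within $o(1)$, in the mean over $[-2r,6r]$, of
\[
F(k)=\frac h{2\pi}\arg\int_{-2r}^{6r}e^{2\pi i\Delta_kf_1(s)/h}\dd s .
\]
We take the continuous real branch with $F(0)=0$.

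Let $k,l\ge0$ and $k+l\le4r$. The identity $\Delta_{k+l}f(s)=\Delta_kf(s)+\Delta_lf(s+k)$ shows that $F(k+l)-F(k)-F(l)$ is within $o(1)$ of $h\mathbb{Z}$. By continuity it is $o(1)$. Put $\alpha=F(4r)/(4r)$, $\tilde F(k)=F(k)-\alpha k$ and $\mu=\max|\tilde F|$. For $k\le2r$ we have $2|\tilde F(k)|\le\mu+o(1)$, and for $k\ge2r$ we have $|\tilde F(k)|\le|\tilde F(4r-k)|+o(1)$. Thus $\mu=o(1)$.

Consequently, for $j=1,2$, the function $f_j(s)-\alpha s$ is within $o(1)$ of a constant, in the mean over $[-2r,2r]$. The map $z\mapsto(g_1\cdot z,g_2\cdot z)$ identifies $\mathbb{C}/\Lambda_0$ with $(\mathbb{R}/h\mathbb{Z})^2$, and $g_j\cdot(iz)=n_j\cdot z$. So for some $\beta$
\[
\int_{B(0,2r)\cap\Omega'}\|\Phi-\Phi_0\|=o(r^2),\qquad\Phi_0(z)=(1+i\alpha)z+\beta .
\]

\smallskip
{\bf (iv) The lattice.}
Outside a subset of $B(0,2r)$ of area $o(r^2)$, the quantities $q$, $|\theta|$ and $\|\Phi-\Phi_0\|$ are all $o(1)$. Call these points good. Within distance $2$ of a good point the differential of $\Phi$ is the identity up to $o(1)$. For every $w$ with $|w|\le1$ there are two good points with difference $w$. Hence $\|i\alpha w\|=o(1)$ uniformly in $w$, which forces $\alpha=o(1)$.

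Let $\Lambda=\{z:\Phi_0(z)\in\Lambda_0\}$. Its side is at most $1$ and tends to $1$. All but $o(r^2)$ points $\lambda\in\Lambda\cap B(0,r)$ are within $1/4$ of a good point. For these $\|\Phi(\lambda)\|=o(1)$, so $\lambda$ is within $o(1)$ of a vertex of the triangulation.

Finally, $B(0,r)$ contains at least $\pi r^2/h-\mathcal{O}(r)$ points of $\Lambda$. It contains at most $\pi r^2/h+\mathcal{O}(r)$ points of $Y$, because $\exc\ge0$. Distinct points $\lambda$ are close to distinct vertices, so all but $o(r^2)$ points of $Y\cap B(0,r)$ are within $o(1)$ of $\Lambda$. \qed

\section{Hyperuniformity of best packings}\label{sec:best}
We rescale $X_N$ to a set $X$ of minimal distance $1$ on the sphere $S_R$ of radius $R=1/\delta(X_N)$. Then
\begin{equation}\label{eq:R}
hN=(1-\eta)4\pi R^2,
\end{equation}
and $N\asymp R^2$ in all cases considered. Integrals over $S_R$ refer to the unnormalised area, and $d$ is the geodesic distance.

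The exponential map does not increase distances. So for $\bp\in S_R$ the set $Y_\bp=\log_\bp(X\cap B(\bp,R))$ is a packing in the tangent plane. For $1\le r\le R/200$ put
\[
D(\bp)=\int_{S_R}\chi\bigl(d(\bp,\bx)/r\bigr)\dd\bx-h\sum_{\bx\in X}\chi\bigl(d(\bp,\bx)/r\bigr).
\]
By \eqref{eq:R}, the mean $\overline D$ of $D$ over the sphere equals $\eta$ times the integral in this formula. Thus
\begin{equation}\label{eq:chart}
\mathcal{D}_r(Y_\bp)=D(\bp)+\mathcal{O}(r^4/R^2),\qquad|\overline D|\ll\eta r^2 .
\end{equation}

\subsection{Small caps}
Let $c_0$ be the constant of Theorem~\ref{thm:plane} for $\tau=10^{-3}$.

\begin{lemma}\label{lem:curv}
There are constants $c,C>0$ such that for $C\sqrt R\le r\le cR^{2/3}$ the inequality $D(\bp)>c_0r/2$ holds on a fraction $\gg r^3/R^2$ of the sphere.
\end{lemma}
\begin{proof}
For suitable $c$ and $C$ the assumption implies that $r$ is large and $r^3/R^2$ is small. Call $\bp$ \emph{crystalline} if $D(\bp)\le c_0r/2$. By \eqref{eq:chart} and Theorem~\ref{thm:plane}, a crystalline point carries a triangular lattice $\Lambda_\bp$ in its tangent plane which approximates $Y_\bp$ in $B(0,r)$. This lattice defines a direction modulo $\pi/3$.

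Let $\bp,\bp'$ be crystalline with $d(\bp,\bp')\le r/2$, and let $\Pi$ be the parallel transport from $\bp'$ to $\bp$. We show that the directions of $\Lambda_\bp$ and $\Pi\Lambda_{\bp'}$ differ by $\mathcal{O}(1/r)$. For $|v|\le2r$ we have
\[
\log_\bp\exp_{\bp'}v=\log_\bp\bp'+\Pi v+\mathcal{O}(r^3/R^2),
\]
and we may assume that the error is at most $\tau$. Hence all but $2\tau r^2$ points of $\Lambda_\bp\cap B(0,r/3)$ are within $3\tau$ of $\Lambda'=\log_\bp\bp'+\Pi\Lambda_{\bp'}$.

Let $m=\lfloor r/10\rfloor$. The disc $B(0,r/3)$ contains a rhombus of $2m\times2m$ points of $\Lambda_\bp$. One of its rows $\lambda+jv$, $0\le j<2m$, has fewer than $m/2$ exceptional points. So each $k\in\{0,\dots,m\}$ is the difference of two indices that are not exceptional, and $kv$ is within $6\tau$ of the group $\Gamma=\Lambda'-\Lambda'$.

Write $v=v'+w$ with $v'\in\Gamma$ and $|w|\le6\tau$. Then $v'$ is a shortest vector of $\Gamma$, and all of $w,2w,\dots,mw$ are within $6\tau$ of $\Gamma$. Non-zero vectors of $\Gamma$ have length at least $1-\tau$, so this forces $m|w|\le6\tau$. The assertion about the directions follows.

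Now let $r\le\ell\le R/10$. Consider a regular geodesic polygon with $\lceil4\pi\ell/r\rceil$ vertices on a circle of radius $\ell$. Its sides are at most $r/2$. By the Gauss--Bonnet theorem, parallel transport around it is a rotation by an angle between $\ell^2/R^2$ and $\pi\ell^2/R^2<\pi/6$. If all vertices are crystalline, we conclude that $\ell^2/R^2\le C_1\ell/r^2$ with an absolute constant $C_1\ge1$.

This is false for $\ell=2C_1R^2/r^2$, which is admissible for suitable $c$ and $C$. So every rotated copy of this polygon has a vertex that is not crystalline. The polygon has $\mathcal{O}(R^2/r^3)$ vertices, and averaging over all rotations proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r=c_1/\eta_*$ with a small constant $c_1$. Since $\eta_*\ge N^{-1/3}$, the upper restriction on $r$ in Lemma~\ref{lem:curv} is satisfied, and by \eqref{eq:chart} we have $\overline D\le c_0r/4$. The lower restriction is satisfied if the constant $c$ in the theorem is small enough. Hence
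\begin{equation}\label{eq:varD}
\operatorname{Var}D:=\frac1{4\pi R^2}\int_{S_R}(D-\overline D)^2\gg r^2\cdot\frac{r^3}{R^2}.
\end{equation}

The function $-(D(\bp)-\overline D)/h$ is the average of the discrepancies
\[
\#(X\cap B(\bp,t))-N\sigma(C(\cdot,t/R))
\]
with respect to the probability measure $-\mathrm{d}\chi(t/r)$ on $[100r,200r]$. By Jensen's inequality, $V(X_N,t/R)\gg r^5/R^2$ for some $t$ in this interval. This is \eqref{eq:main} with $\phi=t/R$, because $N\phi^2\asymp r^2$ and $r^3/R^2\asymp(N\eta_*^3)^{-1}$.

For \eqref{eq:mainwce} put $\phi_0=r/R$. As in \eqref{eq:harm} we have $\operatorname{Var}D=h^2\sum_{n\ge1}k_n^2W_n$, where $k_n$ is the integral of $\chi(d(\bx,\cdot)/\phi_0)P_n(\langle\bx,\cdot\rangle)$ over $\mathbb{S}^2$ with respect to $\sigma$. Repeated integration by parts with the Laplacian gives $k_n\ll_s\phi_0^2(n\phi_0)^{-s}$. So \eqref{eq:wce} and \eqref{eq:varD} imply
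\[
r^5R^{-2}\ll_s\phi_0^{4-2s}N^2\WCE(X_N;\mathbb{H}^s)^2 .
\]
Thus $\WCE(X_N;\mathbb{H}^s)^2\gg_sr^{2s+1}R^{-2-2s}$, which is \eqref{eq:mainwce}.
\end{proof}

\subsection{Caps of threshold order}
\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $r\to\infty$ so slowly that $r\eta\to0$ and $r^3=o(R^2)$. By Lemma~\ref{lem:deficit} and \eqref{eq:chart}, we have $D\ge-o(r)$ everywhere and $\overline D=o(r)$. So $\mathcal{D}_r(Y_\bp)=o(r)$ for all $\bp$ outside a fraction $o(1)$ of the sphere. For these $\bp$, Theorem~\ref{thm:plane} gives a lattice $\Lambda_\bp$ with $\tau=o(1)$.

Fix $t$. The angle $tN^{-1/2}$ corresponds to the radius $t'+o(1)$ on $S_R$, where $t'=t\sqrt{h/(4\pi)}$. For $z\in B(0,r/2)$ outside a set of area $o(r^2)$, the cap of this radius around $\exp_\bp z$ contains exactly $\#(\Lambda_\bp\cap B(z,t'))$ points of $X$. All counts are bounded in terms of $t$. Moreover, $\exp_\bp z$ is uniformly distributed if $\bp$ and $z$ are.

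Therefore $V(X_N,tN^{-1/2})$ converges to the variance of the number of points of $\Lambda_0$ in a randomly translated disc of radius $t'$. By Parseval's identity this variance is $\mathcal{O}(t)$, see \cite{Ken}.
\end{proof}

\begin{remark}
By Corollary~\ref{cor:tammes} and Theorem~\ref{thm:threshold}, best packings separate two of the three regimes of \cite{BGK}. They pass the test which corresponds to the Euclidean definition, and they fail at a scale which is created by the curvature.
\end{remark}

\section{Hyperuniformity of nearly optimal packings}\label{sec:nearly}
We first recall the patchwork of \cite{HW,vdW} (see also \cite{St}) in the form needed here.

\begin{lemma}\label{lem:patch}
Let $R$ be large and $L=R^{2/3}$. There is a set $Y\subset S_R$ with mutual distances at least $1$, together with probability densities $m_\by$, $\by\in Y$, whose supports do not overlap, such that:
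\begin{enumerate}
\item for some $\bp$ with $d(\bp,\by)\le L$, the measure $m_\by$ is the image under $\exp_\bp$ of the uniform measure on a regular hexagon of size $\asymp1$ centred at $\log_\bp\by$;
\item the function $b=1/h-\sum_\by m_\by$ is bounded, and $\int_{B(\bx,t)}|b|\ll t+t^2/L$ for all $\bx$ and $t$.
\end{enumerate}
In particular, $\#Y=(1+\mathcal{O}(1/L))\,4\pi R^2/h$.
\end{lemma}
\begin{proof}
Take a maximal $L$-separated set of centres $\bp$. Its Voronoi cells are convex, lie in the balls $B(\bp,L)$, and have boundedly many sides. On $B(\bp,2L)$ the exponential map distorts lengths and areas by a factor $1+\mathcal{O}(L^2/R^2)=1+\mathcal{O}(1/L)$.

In each cell take the points of $\exp_\bp((1+C/L)\Lambda_0)$, with a large constant $C$, whose distance from the boundary is at least $1$. Use the Voronoi hexagons of the dilated lattice to define $m_\by$. Then $b=\mathcal{O}(1)$ within distance $2$ of the cell boundaries, and $b=\mathcal{O}(1/L)$ elsewhere.
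\end{proof}

If $R$ is defined by \eqref{eq:R} with $\eta$ a large multiple of $N^{-1/3}$, then $\#Y\ge N$. This proves \eqref{eq:vdW}. For Theorem~\ref{thm:sharp} we delete points from $Y$, and we delete fewer of them near the cell boundaries, where points are missing already.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $\eta_NN^{1/3}$ is bounded along a subsequence, then \eqref{eq:main} rules out hyperuniformity for small caps.

Conversely, let $\eta=\eta_N$ with $\eta N^{1/3}\to\infty$. We may assume $\eta\le N^{-3/10}$. Define $R$ by \eqref{eq:R}, and take $Y$ from Lemma~\ref{lem:patch}. Every $N$-point subset of $Y$ has deficit at most $\eta$. We have $\eta L\to\infty$ and $R\eta^2\to0$. Put $\ell=(L/\eta)^{1/2}$, so that $1/\ell=o(\eta)$ and $\ell=o(L)$.

\smallskip
{\bf (i) Choice of the subset.}
Let $\Delta$ be the Laplacian on $S_R$. The Gaussian bounds for the heat kernel and its gradient, together with Lemma~\ref{lem:patch}, give
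\begin{equation}\label{eq:heat}
|e^{\tau\Delta}b|\ll\tau^{-1/2},\qquad|\nabla e^{\tau\Delta}b|\ll\tau^{-1}\qquad(0<\tau\le L^2).
\end{equation}
Put $\bar b=e^{\ell^2\Delta}b$ and $\omega=\omega_0-h\bar b$. Here the constant $\omega_0$ is chosen so that $\sum_{\by\in Y}\omega(\by)=\#Y-N$. Since $\#Y-N=(1+o(1))\eta\,\#Y$ and $\bar b=o(\eta)$, we have $\omega=(1+o(1))\eta$ uniformly.

We round the numbers $\omega(\by)$ to random values $\xi_\by\in\{0,1\}$ by the pivotal method \cite{DT}. As long as there are fractional values, there are at least two of them. Add a random amount of mean zero to one and subtract it from the other, in such a way that both remain in $[0,1]$ and one of them reaches $0$ or $1$. The sum is preserved, so $X=\{\by\in Y:\xi_\by=0\}$ has exactly $N$ points. The steps are martingale differences. Hence, for any vectors $v_\by$ in a Hilbert space,
\begin{equation}\label{eq:pivot}
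\mathbb{E}\Bigl\|\sum_\by(\xi_\by-\omega(\by))v_\by\Bigr\|^2\le2\sum_\by\operatorname{Var}(\xi_\by)\|v_\by\|^2\le2\sum_\by\omega(\by)\|v_\by\|^2 .
\end{equation}
With $\delta_\by$ denoting the unit point mass, we split $\sum_{\by\in X}\delta_\by=\nu'+\nu''+\nu'''$, where
\[
\nu'=\sum_{\by\in Y}(1-\omega(\by))(\delta_\by-m_\by),\quad\nu''=\sum_{\by\in Y}(1-\omega(\by))m_\by,\quad\nu'''=\sum_{\by\in Y}(\omega(\by)-\xi_\by)\delta_\by .
\]

\smallskip
{\bf (ii) Reduction to two norms.}
Let $\lambda_n=n(n+1)/R^2$. For a measure $\nu$ let $\nu_n\in L^2(S_R)$ be its component of degree $n$, and put
\[
\|\nu\|_{-s}^2=\sum_{n\ge1}\lambda_n^{-s}\|\nu_n\|_2^2,\qquad\|\nu\|_*^2=\sum_{n\ge1}\lambda_n^{-1}(1+\lambda_n)^{-1/2}\|\nu_n\|_2^2 .
\]
Convolution with the indicator function of a cap of radius $t$ multiplies $\nu_n$ by $4\pi R^2a_n(t/R)$. By \eqref{eq:harm}, the square of this factor is $\ll\min(t^4,t\lambda_n^{-3/2})$. For $t\ge1$ it is therefore also $\ll t^2\lambda_n^{-1}(1+\lambda_n)^{-1/2}$. Consequently, if $X_N$ is $X$ scaled to the unit sphere,
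\begin{equation}\label{eq:reduce}
N\,V(X_N,t/R)\ll t\,\|\nu'\|_{-3/2}^2+t^2\bigl(\|\nu''\|_*^2+\|\nu'''\|_*^2\bigr)\qquad(1\le t\le\pi R).
\end{equation}

\smallskip
{\bf (iii) The three terms.}
In the chart of Lemma~\ref{lem:patch} the measure $\delta_\by-m_\by$ annihilates affine functions. Apply the Sobolev and Poincar\'e inequalities on each hexagon, then the Cauchy--Schwarz inequality and Bochner's formula. For smooth $f$ this gives
\[
\Bigl|\int f\dd\nu'\Bigr|\ll\sqrt N\bigl(\|\nabla^2f\|_2+R^{-1}\|\nabla f\|_2\bigr)\ll\sqrt N\,\|\Delta f\|_2 .
\]
Thus $\|\nu'\|_{-2}^2\ll N$. Also, $|\nu'|$ has bounded mass in every unit ball. So for $T\ge1$
\[
\sum_{\lambda_n\le T}\|\nu'_n\|_2^2\ll\int e^{\Delta/T}\nu'\dd\nu'\ll TN .
\]
Using the first bound for $\lambda_n\le1$ and the second on dyadic ranges, we obtain $\|\nu'\|_{-3/2}^2\ll N$.

By \eqref{eq:heat} we have $|\nabla\omega|\ll\ell^{-2}=o(\eta^2)$ and $\omega\bar b=o(\eta^2)$. Hence the function $\nu''$ satisfies
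\[
\nu''=(1-\omega)(1/h-b)+\mathcal{O}(\eta^2)=\text{const}+(1-\omega)(\bar b-b)+\mathcal{O}(\eta^2).
\]
The error term has $\|\cdot\|_{-1}$-norm $\ll R\eta^2\sqrt N=o(\sqrt N)$. For $f$ of mean zero we have $\|f\|_2\le R\|\nabla f\|_2$, so $\|\nabla((1-\omega)f)\|_2\ll\|\nabla f\|_2$. As $\bar b-b$ has mean zero, duality gives $\|(1-\omega)(\bar b-b)\|_{-1}\ll\|\bar b-b\|_{-1}$. Finally, $(1-e^{-\ell^2\lambda})^2/\lambda\le\int_0^{\ell^2}e^{-\tau\lambda}\dd\tau$, and \eqref{eq:heat} yields
\[
\|\bar b-b\|_{-1}^2\le\int_0^{\ell^2}\|e^{\tau\Delta}b\|_\infty\|b\|_1\dd\tau\ll\ell\,N/L=o(N).
\]
Therefore $\|\nu''\|_*^2\le\|\nu''\|_{-1}^2=o(N)$.

For the last term note that
\[
\|\delta_\by\|_*^2=\sum_{n\ge1}\frac{2n+1}{4\pi R^2}\,\lambda_n^{-1}(1+\lambda_n)^{-1/2}\ll\log N .
\]
By \eqref{eq:pivot} there is an outcome with $\|\nu'''\|_*^2\ll\eta N\log N=o(N)$.

For this outcome \eqref{eq:reduce} becomes
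\[
V(X_N,t/R)\ll t+o(1)\,t^2,\qquad\text{uniformly for }1\le t\le\pi R .
\]
Since $R\asymp\sqrt N$, this is hyperuniformity in all three regimes.
\end{proof}

\begin{remark}
Two questions are not settled here. First, Corollary~\ref{cor:tammes} shows that the mean of $V(X_N^*,\phi)$ over $\phi$ is $\gg N^{5/6}$, far above the optimal order $N^{1/2}$, but it does not decide whether best packings are hyperuniform for large caps. Second, our proofs are restricted to $\mathbb{S}^2$. We expect best packings to fail hyperuniformity also on $\mathbb{S}^3$, $\mathbb{S}^8$ and $\mathbb{S}^{24}$, where the densest Euclidean packings are known and rigid.
\end{remark}

\end{document}
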